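# Minimum event loss for coherently excited Bell and GHZ correlations using gated heterodyne detection

Claude

*Autonomous unpublished manuscript*

**Abstract:**
Selective measurements let classical light imitate the statistics of entangled photons at the price of discarded events. In a recent coherence scheme, this price is 50 %. Here, the minimum price is determined exactly. For all linear polarizer angles, a fixed dc-cut filter on a heterodyne signal is shown to give the Bell-state statistics with a constant event loss of $3/\sqrt2-2\approx12.13\,\%$, which no selection rule can reduce. With a more general gate, the same loss is achieved on the whole Poincaré sphere. Thus, the Larsson–Gill bound for four setting pairs is the exact threshold for all projective measurements on a Bell pair. Finally, the minimum loss is derived for equatorial measurements on a GHZ state of any number of parties, and a conjecture on the uniform angle game is proved.

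## Introduction

Bell's theorem limits the correlations between separated parties who share only classical information [1,2]. The theorem concerns all trials of an experiment. If trials are selected after the local records are compared, the remainder can violate a Bell inequality even for a classical source. Ham proposed to use this freedom in a pair of quantum erasers driven by a laser and acousto-optic modulators (AOMs) [3]. There, gated heterodyne detection through a dc-cut filter is reported to give the coincidence law $\sin^2(\zeta-\xi)$ and the Bell parameter $S=2\sqrt2$ at 50 % event loss. The same loss appears in the local model of the Franson experiment [4].

Here, the smallest loss at which coherent light can reproduce the complete quantum statistics is derived. For this, the selection is treated as an accept-or-reject decision on each trial. Three cases are solved: linear polarizers with a dc-cut filter, arbitrary polarization analyzers, and the $N$-party Greenberger–Horne–Zeilinger (GHZ) correlation. In each case, an explicit scheme meets an upper bound valid for every selection rule.

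Models in which each station discards events by itself give the full sinusoid [5-7]. At a constant coincidence rate, however, the Clauser–Horne–Shimony–Holt (CHSH) inequality limits them to $1/\sqrt2$ of the trials. For joint selection, Larsson and Gill proved that at most $3-3/\sqrt2=0.87867\ldots$ can be kept [8]. They attained this value at the CHSH settings and left the sinusoidal pattern for further research. A later time-delay model gives the sinusoid [9], but only as the coincidence probability vanishes [10]. Selection by a third party who sees both records is a familiar device [11]. Combined with hyperplane rounding [12,13], it keeps the Goemans–Williamson fraction $\alpha_{GW}=0.87856\ldots$ for all settings. To my knowledge, the remaining gap has not been closed, and neither value has been reached for the full sinusoid with a fixed frequency filter. For $N$ parties, Bannink *et al.* analyzed a classical strategy for the settings with perfect GHZ correlation and conjectured its optimality [14].

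## Results

### *Coherent excitation and event retention*

In each trial, a source sends coherent light with random, setting-independent modulation to the stations. Each station obtains an outcome $\pm1$ and an auxiliary signal from its own light and setting. A gate receives the outcomes and signals and accepts or rejects the trial. Given the coherent amplitudes, the photodetection records of different stations are independent. Thus, the outcomes before the gate obey a local hidden-variable model.

A scheme has *retention* $\gamma$ if, for every choice of settings, a trial is accepted with probability at least $\gamma$ and the accepted outcomes follow the quantum distribution exactly. The event loss is $1-\gamma$. The constructions assume ideal filters and bright fields with negligible shot noise. The upper bounds hold for every local model, at any intensity.

For analyzers with unit Stokes vectors $\mathbf a,\mathbf b$ and outcomes $A,B$, the target is

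$$Q(A,B)=\tfrac14(1+AB\cos\theta),\qquad \cos\theta=\mathbf a\cdot\mathbf b. \tag{1}$$

Reversing the label $B$ gives the singlet. For linear polarizers at angles $\zeta$ and $\xi$, $\cos\theta=\cos2(\zeta-\xi)$, and the law $\sin^2(\zeta-\xi)$ of Ref. [3] follows. The following constants are used:

$$\gamma_2=3-\frac3{\sqrt2},\qquad \kappa=\frac{\pi\gamma_2}{2}=1.38022\ldots,\qquad \sigma=\frac18\Big(1-\frac\kappa{\sqrt2}\Big)=0.003004\ldots \tag{2}$$

The results are as follows.

**(i)** For all linear polarizer angles, the maximum retention is $\gamma_2$. It is attained by a gate that only tests whether one beat frequency exceeds a fixed cutoff.

**(ii)** For all $\mathbf a,\mathbf b$ on the Poincaré sphere, the maximum retention is also $\gamma_2$.

**(iii)** For all equatorial measurements on the GHZ state of $N\ge3$ parties, the maximum retention is

$$\gamma_N=\frac12+\sum_{k=0}^\infty\left[\frac{2(-1)^k}{\pi(2k+1)}\right]^N . \tag{3}$$

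For $N=3,4,5,6$, Eq. (3) gives $3/4,\ 2/3,\ 29/48,\ 17/30$. In all three constructions, the acceptance probability is independent of the settings.

### *Analysis for linear polarizers*

The two-party upper bound is that of Ref. [8]. At each of the four CHSH setting pairs, Eq. (1) gives the favored sign of $AB$ with probability $\cos^2(\pi/8)$. Before the gate, the average probability of the favored sign is at most $3/4$. Since a gate only removes trials,

$$\gamma\cos^2(\pi/8)\le\tfrac34,\qquad\text{i.e.,}\qquad\gamma\le\gamma_2. \tag{4}$$

For the construction, the source draws a uniform angle $\lambda$ and sends two carriers polarized at $\lambda/2$ and $\lambda/2+\pi/4$. By Malus's law, balanced detection gives the first station the cosine and sine of $2\zeta-\lambda$. The second station obtains $2\xi-\lambda$ likewise. Other shared random numbers are sent by intensity modulation.

Let $U$ and $V$ be subsets of the circle, each containing one point of every antipodal pair. The first station sets $(A,u)=(+1,\,2\zeta-\lambda)$ or $(-1,\,2\zeta-\lambda+\pi)$, whichever gives $u\in U$. The second station defines $(B,v)$ with $V$. Each station then emits a pulse whose frequency, $\nu_A(u)$ or $\nu_B(v)$, is set by its AOM. The pulses are heterodyned, and a dc-cut filter with cutoff $\Omega$ rejects the trial exactly when

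$$|\nu_A-\nu_B|<\Omega. \tag{5}$$

Let $G(\vartheta)$ be the length of the set of $u\in U$ for which $v=u-\vartheta$ lies in $V$ and is accepted, averaged over the shared numbers. In the scheme below, $G$ is even. The probability of an accepted outcome $(A,B)$ is $G(\vartheta)/2\pi$, where $\cos\vartheta=AB\cos\theta$. Thus, result (i) follows from

$$G(\vartheta)=\kappa(1+\cos\vartheta),\qquad 0\le\vartheta\le\pi. \tag{6}$$

To obtain Eq. (6), two modes are mixed. They use reference frequencies $\nu_1,\dots,\nu_6$ spaced by $3\Omega$.

Mode I has probability $w=2\sigma$. It uses a third-harmonic square wave, as in Krivine's work on planar correlations [15]. The set $U$ consists of three arcs of length $\pi/3$ centered at $0,\pm2\pi/3$, and $V=U+\pi$. The $k$th arc of $U$ and its antipodal arc in $V$ both use $\nu_k$. Only pairs from antipodal arcs are rejected, so the accepted length is

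$$G_I(\vartheta)=3\left(\frac\pi3-\Big|\vartheta-\frac\pi3\Big|\right)_+, \tag{7}$$

where $x_+=\max(x,0)$.

Mode II has probability $1-w$ and uses $U=V=(-\pi/2,\pi/2)$. Its length before the filter is $\pi-\vartheta$. Including the weight of the mode, the length to be rejected is therefore

$$J(\vartheta)=(1-w)(\pi-\vartheta)+wG_I(\vartheta)-\kappa(1+\cos\vartheta). \tag{8}$$

Equation (2) gives $J(\pi/4)=0$ and $J'(\pi/4)=-1+4w+\kappa/\sqrt2=0$. The two sides of $\pi/4$ are treated separately.

For $\vartheta\ge\pi/4$, the function

$$h(\vartheta)=\frac{J(\vartheta)}{(1-w)\min(\vartheta,\pi-\vartheta)} \tag{9}$$

increases continuously from 0 to 1 (see Methods). The source draws $W\in(\pi/4,\pi)$ with distribution function $h$. With $c=\pi-W$ and $r=(\pi/2-c)_+$, the frequencies are assigned as

$$\begin{aligned}
\nu_A&=\nu_1+\Omega\,\frac{\pi/2-u}{c}\quad(u>r), & \nu_B&=\nu_1-\Omega\,\frac{\pi/2+v}{c}\quad(v<-r),\\
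\nu_A&=\nu_2+\Omega\,\frac{\pi/2+u}{c}\quad(u<-r), & \nu_B&=\nu_2-\Omega\,\frac{\pi/2-v}{c}\quad(v>r).
\end{aligned} \tag{10}$$

These assignments reject exactly the pairs with $uv<0$ and $|u-v|>W$. The pairs with $uv<0$ and $u-v=\vartheta$ have length $\min(\vartheta,\pi-\vartheta)$. Thus, the rejected length is $J(\vartheta)$ above $\pi/4$ and zero below it.

For $\vartheta\le\pi/4$, $J''=\kappa\cos\vartheta$, and Taylor's formula at $\pi/4$ gives

$$J(\vartheta)=\int_0^{\pi/4}(\ell-\vartheta)_+\,\kappa\cos\ell\,d\ell. \tag{11}$$

If $W\ge3\pi/4$, Eq. (10) leaves the interval $(-\pi/4,\pi/4)$ unassigned. Such trials have total probability

$$q=(1-w)[1-h(3\pi/4)]=9-6\sqrt2>\tfrac12 .$$

In them, $\ell\in(0,\pi/4)$ is drawn with density $\kappa\cos\ell/(2q)$, whose mass $\kappa/(2\sqrt2q)$ is below one. In all remaining cases, $\ell=0$. Both stations use $\nu_3$ on $(0,\ell)$ and $\nu_4$ on $(-\ell,0)$. This rejects the length $2(\ell-\vartheta)_+$, whose average is Eq. (11).

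All unassigned $u$ use $\nu_5$, and all unassigned $v$ use $\nu_6$, so nothing else is rejected. Thus, Eq. (6) and result (i) are proved.

### *Analysis for arbitrary analyzers*

The source now sends three carriers whose Stokes vectors $\mathbf e_1,\mathbf e_2,\mathbf e_3$ form a uniformly random right-handed orthonormal frame. Balanced detection gives the local records $\mathbf u=(\mathbf a\cdot\mathbf e_k)_k$ and $\mathbf v=(\mathbf b\cdot\mathbf e_k)_k$. The outcomes are odd functions $A(\mathbf u)$ and $B(\mathbf v)$. Their distribution is $[1+AB\,E(\theta)]/4$, where $E(\theta)=\langle AB\rangle=-E(\pi-\theta)$.

The gate mixes the records to obtain $\mathbf u\cdot\mathbf v=\cos\theta$ and accepts with probability

$$\gamma_2\,\frac{1+AB\cos\theta}{1+AB\,E(\theta)}. \tag{12}$$

This gives $\gamma_2Q$, provided that Eq. (12) never exceeds one. The condition is $F\ge0$ on $[0,\pi]$, where

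$$F(\theta)=1+E(\theta)-\gamma_2(1+\cos\theta).$$

Since $F(\pi-\theta)=2(1-\gamma_2)-F(\theta)$, it suffices to prove

$$0\le F(\theta)\le2(1-\gamma_2),\qquad0\le\theta\le\pi/2. \tag{13}$$

Bell's hemispherical rule gives $E=1-2\theta/\pi$. It satisfies $F(\pi/4)=0$ but has $F'(\pi/4)<0$, and so it fails. The slope must be changed without any loss in the CHSH value. Deformed hemispheres have been used for MAX CUT [16] and for correlations at one fixed angle [17-19]. The deformation needed here is given by two mirror-image curves on the unit sphere in $\mathbb C\times\mathbb R$:

$$\begin{aligned}
\Gamma_A(t)&=\big((1-\sigma)e^{it}+\sigma e^{7it},\ +\sqrt\mu\,\sin3t\big),\\
\Gamma_B(s)&=\big((1-\sigma)e^{is}+\sigma e^{7is},\ -\sqrt\mu\,\sin3s\big),
\end{aligned} \tag{14}$$

where $\mu=4\sigma(1-\sigma)=0.011980\ldots$. The longitude $\varphi$ satisfies $|d\varphi/dt-1|\le6\sigma/(1-2\sigma)<0.02$, and the latitude stays below 0.11 in magnitude. Each curve is thus a graph over the equator, and $\Gamma(t+\pi)=-\Gamma(t)$. The outcome $A$ is $+1$ north of $\Gamma_A$ and $-1$ south of it. The outcome $B$ is defined likewise by $\Gamma_B$.

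With $m=(t+s)/2$ and $d=t-s$, the product $f=\Gamma_A(t)\cdot\Gamma_B(s)$ is $f=\cos d+g$, where

$$g=\frac\mu2\big[\cos6m\,(1+\cos4d)-\cos d-\cos3d\big]+\sigma^2(\cos7d-\cos d). \tag{15}$$

Subscripts denote partial derivatives, and $K=-f_d$. For every $m$,

$$f(m,\pi/4)=\frac1{\sqrt2},\qquad K(m,\pi/4)=\frac{1-8\sigma}{\sqrt2}=\frac\kappa2. \tag{16}$$

For $0.3\le\theta\le\pi/2$, the solutions of $f=\cos\theta$ form two graphs $d=\pm d(m)$ with $0.2<d(m)<1.6$. Moreover, a circle of radius $\theta$ centered on one curve crosses the other transversally at exactly two points (see Methods).

First, the value $E(\pi/4)$ is derived. Let $\mathbf x_0,\dots,\mathbf x_4=-\mathbf x_0$ be spaced by $\pi/4$ on a randomly rotated great circle, and set

$$S=A(\mathbf x_0)B(\mathbf x_1)+B(\mathbf x_1)A(\mathbf x_2)+A(\mathbf x_2)B(\mathbf x_3)+B(\mathbf x_3)A(\mathbf x_4). \tag{17}$$

The mean of $S$ is $4E(\pi/4)$. As the rotation varies, $S$ can change only when a point crosses its own curve. By oddness, the sign at that point multiplies the sum of the other party's signs at its two neighbors on the great circle.

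Suppose that the point is $\Gamma_A(t)$. Its neighbors are opposite points of the circle of radius $\pi/4$ around it. By Eq. (16), this circle crosses $\Gamma_B$ at $\Gamma_B(t\pm\pi/4)$. These crossings are also opposite, because Eq. (14) gives

$$\Gamma_B(t+\pi/4)+\Gamma_B(t-\pi/4)=\sqrt2\,\Gamma_A(t). \tag{18}$$

Hence, unless the neighbors lie on $\Gamma_B$, their signs cancel and $S$ does not jump. The same holds with the parties exchanged.

The curves are analytic and nonplanar, so each meets any circle in finitely many points. The rotations that put two of $\mathbf x_0,\dots,\mathbf x_3$ on their curves therefore form a set of dimension at most one, which cannot disconnect $SO(3)$. Thus, $S$ is constant almost everywhere. On a great circle through the pole, all four points can be placed at latitude at least $\pi/8$, where $S=2$. As a result,

$$E(\pi/4)=\tfrac12,\qquad F(\pi/4)=0. \tag{19}$$

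Second, the slope is derived. A random pair at distance $\theta$ is specified by a uniform point and a uniform tangent direction, and this measure is invariant under motion along great circles. Let the first point be moved away from the second by $d\theta$. Its sign changes only in a strip of width $|\sin\chi|\,d\theta$ along $\Gamma_A$. Here, $\chi$ is the direction to the second point, measured counterclockwise from the eastward tangent of $\Gamma_A$. With $dl$ the arc length,

$$E'(\theta)=-\frac1{4\pi^2}\oint dl\int_0^{2\pi}B\sin\chi\,d\chi=-\frac1{2\pi^2}\oint(\cos\chi_+-\cos\chi_-)\,dl. \tag{20}$$

The angles $\chi_+$ and $\chi_-$ mark where $\Gamma_B$ leaves and enters the disk of radius $\theta$. They belong to the branches $d<0$ and $d>0$, respectively, and $B=+1$ on the counterclockwise arc from $\chi_+$ to $\chi_-$.

For the distance $\Theta=\arccos f$, the first variation gives $\cos\chi\,dl=-\Theta_t\,dt$. Along either branch, $\Theta_t=\Theta_d+\Theta_m/2$ and $dt=[1-\Theta_m/(2\Theta_d)]\,dm$. Thus,

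$$\Theta_t\,dt=\Big(\Theta_d-\frac{\Theta_m^2}{4\Theta_d}\Big)dm .$$

The two branches contribute equally to Eq. (20), since $f$ is even in $d$. Using $\Theta_d=K/\sin\theta$, $\Theta_m=-f_m/\sin\theta$, and $F'=E'+\gamma_2\sin\theta$ gives

$$F'(\theta)=-\frac1{\pi^2\sin\theta}\int_0^{2\pi}D\big(m,d(m)\big)\,dm,\qquad D=K-\kappa(1-f^2)-\frac{f_m^2}{4K}. \tag{21}$$

In Methods, $D$ is shown to be positive for $0.2\le d<\pi/4$ and negative for $\pi/4<d\le1.6$. By Eq. (16) and $K>0$, $d(m)<\pi/4$ exactly when $\theta<\pi/4$. Thus, $F$ decreases to zero on $[0.3,\pi/4]$ and then increases to $F(\pi/2)=1-\gamma_2$. On $[0,0.3]$, both bounds of Eq. (13) are checked directly in Methods. This proves Eq. (13) and, with Eq. (4), result (ii).

### *Analysis for N parties*

For local phases $\varphi_j$, the GHZ distribution is

$$Q_N=2^{-N}(1+\Pi\cos\Phi),\qquad \Pi=\prod_jA_j,\qquad\Phi=\sum_j\varphi_j. \tag{22}$$

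The source draws uniform phases $\lambda_j$ subject to $\sum_j\lambda_j=0$ modulo $2\pi$. Station $j$ receives orthogonal polarizations at two frequencies, as in Ref. [3], with relative phase $-\lambda_j$. A phase shifter and a 45° polarizer give a beat note of phase $\varphi_j-\lambda_j$. The outcome is $A_j=\operatorname{sgn}\cos(\varphi_j-\lambda_j)$.

Any $N-1$ of the $\lambda_j$ are independent, so all lower-order correlations vanish. The distribution before the gate is $2^{-N}[1+\Pi E_N(\Phi)]$, where $E_N$ is the $N$-fold normalized convolution of the square wave:

$$E_N(\Phi)=2\sum_{k=0}^\infty\left[\frac{2(-1)^k}{\pi(2k+1)}\right]^N\cos(2k+1)\Phi. \tag{23}$$

In particular, $\gamma_N=[1+E_N(0)]/2$. The gate reads $\Phi$ from the sum-frequency component of the product of the beat notes. It accepts with probability $\gamma_N(1+\Pi\cos\Phi)/[1+\Pi E_N(\Phi)]$. Since $E_N(\Phi+\pi)=-E_N(\Phi)$, this is at most one if, for all $\Phi$,

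$$E_N(0)-E_N(\Phi)\le\gamma_N(1-\cos\Phi). \tag{24}$$

For $N\ge4$, the inequality $1-\cos n\Phi\le n^2(1-\cos\Phi)$ bounds the left side by

$$2\Big(\frac2\pi\Big)^4\sum_{n\ \mathrm{odd}}\frac{1-\cos\Phi}{n^2}=\frac4{\pi^2}(1-\cos\Phi).$$

This suffices because $4/\pi^2<1/2<\gamma_N$.

For $N=3$, $|E_3''|=4/\pi^2$ almost everywhere, $E_3'(0)=0$, and $|E_3|\le1/2$. The left side is thus at most $\min(2\Phi^2/\pi^2,1)$. The right side is at least $\Phi^2/4$ for $|\Phi|\le2\pi/3$, and at least $9/8$ for $2\pi/3\le|\Phi|\le\pi$. Thus, the retention $\gamma_N$ is attained for every $N\ge3$.

For the upper bound, the settings are drawn uniformly subject to $\Phi=0$ or $\pi$, each with probability $1/2$. Every accepted trial must then have $\Pi=\cos\Phi$. Hence $\gamma$ is at most the probability of this event before the gate. For a fixed hidden variable, that probability is

$$\tfrac12+\tfrac12(o_1*\cdots*o_N)(0),\qquad o_j(\varphi)=\tfrac12[A_j(\varphi)-A_j(\varphi+\pi)]. \tag{25}$$

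Let $p_j$ be functions with values in $[0,1]$ and a common mean. Let $I$ be the arc centered at zero whose indicator $1_I$ has that mean. Then (see Methods)

$$(p_1*\cdots*p_N)(0)\le 1_I^{*N}(0). \tag{26}$$

For $p_j=(1+o_j)/2$, the mean is $1/2$, and Eq. (26) reads $(o_1*\cdots*o_N)(0)\le E_N(0)$. Thus, $\gamma\le\gamma_N$, and result (iii) is proved.

## Discussion

Is anything nonlocal produced by these schemes? Nothing is, because every outcome is fixed locally before the gate acts. The Bell violation belongs only to the selected ensemble. What the results determine is the point at which selection stops being a possible explanation. Above $\gamma_2$, ideal Bell-state data exclude every local source with every gate. At or below $\gamma_2$, no number of analyzer settings can exclude them without an assumption about the gate. For GHZ data, $\gamma_N$ exceeds $1/2$ and tends to it. Thus, the 50 % loss of Ref. [3] is necessary only in the limit of infinitely many parties.

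Numerically, result (ii) exceeds the hyperplane value $\alpha_{GW}$ by only about $1.1\times10^{-4}$. Its content is that the gap is closed. The local distribution before the gate dominates $\gamma_2Q$ entry by entry. Hence, in any game with nonnegative payoffs, projective measurements on one Bell pair earn at most $1/\gamma_2=(2+\sqrt2)/3$ times the classical value, and CHSH attains this ratio. Equivalently, the generalized robustness of nonlocality [20], over all projective measurements, is exactly $(\sqrt2-1)/3$. For white noise, in contrast, additional settings do beat CHSH [21], and the threshold is known only within numerical bounds [22].

Equation (26) also proves the conjecture of Ref. [14] for every output modulus $M$. In the uniform angle game, the inputs $x_j\in[0,1)$ are uniform with an integer sum, and the outputs $a_j$ must add up to this sum modulo $M$. The values $x_j-a_j(x_j)$ fill a set $C_j$ of length one on a circle of length $M$. The winning probability is $(1_{C_1}*\cdots*1_{C_N})(0)$ with respect to length. By Eq. (26), centered arcs are optimal. Translations of zero sum then give $C_1=\cdots=C_{N-1}=[0,1)$. This is the conjectured strategy, in which all players but the last output zero.

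The gates in (ii) and (iii) use records that reveal $\theta$ or $\Phi$. Whether a simple filter suffices in these cases is not settled here. Nor is it settled whether a coincidence-time window can replace the filter in (i) at exactly $\gamma_2$. A window does give the exact sinusoid for all linear polarizers with retention $\alpha_{GW}$, at a setting-dependent rate (see Methods).

## Conclusion

The minimum event loss for reproducing Bell-state statistics with coherent light was derived to be $3/\sqrt2-2\approx12.13\,\%$. For linear polarizers, it was attained with local frequency shifts and a fixed dc-cut filter. For arbitrary analyzers, it was attained with a pair of deformed hemispheres that preserve the maximal local CHSH value. The minimum loss for equatorial GHZ correlations was obtained for every $N\ge3$. All results are analytical.

## Methods

*Monotonicity of $h$.* On $[\pi/4,\pi/2]$, $h'$ has the sign of $\vartheta J'-J$. This quantity starts at zero and has derivative $\kappa\vartheta\cos\vartheta\ge0$, except for a jump of $-2\pi w>-0.04$ at $\pi/3$. Before the jump, it has reached at least $\kappa(\pi/4)[\sin(\pi/3)-\sin(\pi/4)]>0.17$. It therefore stays nonnegative.

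For $\delta=\pi-\vartheta\le\pi/2$,

$$(1-w)h=1-w+\frac{3w(\delta-\pi/3)_+-\kappa(1-\cos\delta)}{\delta}.$$

Thus, $h\to1$ as $\delta\to0$. The $\delta$-derivative of the right side, multiplied by $\delta^2$, is

$$\pi w\,1_{\delta>\pi/3}-\kappa(\delta\sin\delta+\cos\delta-1).$$

The bracket increases from zero and exceeds 0.4 at $\pi/3$, whereas $\pi w<0.02$. Hence $h$ increases with $\vartheta$.

*Level curves.* Term-by-term estimates of Eq. (15) give

$$\begin{gathered}
|g|\le2\mu+2\sigma^2<0.024,\qquad |g_d|\le4\mu+8\sigma^2<0.048,\\
|g_{dd}|\le13\mu+50\sigma^2<0.157,\qquad |f_m|\le0.072\cos^22d.
\end{gathered} \tag{27}$$

Thus, $f>\cos0.3$ for $|d|\le0.2$, and $f<0$ for $1.6\le|d|\le\pi$. On $[0.2,1.6]$, $K\ge\sin0.2-0.048>0.15$. For $0.3\le\theta\le\pi/2$, the level set therefore consists of two graphs $\pm d(m)$, with $|d'(m)|=|f_m|/K<1/2$. Both $t$ and $s$ increase strictly along each graph, and neither $f_t$ nor $f_s$ vanishes there. This gives the two transversal crossings.

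*Sign of $D$.* Let $D_0=K-\kappa(1-f^2)$. On $[0.2,1.6]$, Eq. (27) gives

$$0\le D_0-D\le0.009\cos^42d,$$

$$\big|D_0-\sin d\,(1-\kappa\sin d)\big|\le|g_d|+\kappa(2|g|+g^2)<0.116.$$

The function $\sin d\,(1-\kappa\sin d)$ is concave in $\sin d$ and exceeds 0.144 at $d=0.2$ and $d=0.55$. Hence $D>0$ on $[0.2,0.55]$. On $[1,1.6]$, the same function is below $-0.135$, so $D<0$.

On $[0.55,1]$, $fK\ge(\cos d-0.024)(\sin d-0.048)\ge\frac12\sin2d-0.054$. Thus,

$$\partial_dD_0=\cos d-g_{dd}-2\kappa fK\le\cos0.55+0.157-\kappa\sin1.1+0.108\,\kappa<-0.07.$$

By Eq. (16), $D_0=0$ at $d=\pi/4$. Therefore, $D\le D_0<0$ on $(\pi/4,1]$. On $[0.55,\pi/4)$, $\cos^42d\le2(\pi/4-d)$, so $D\ge(0.07-0.018)(\pi/4-d)>0$.

*Small angles.* Let $H$ be the sign of the latitude $\delta$, let $T$ denote averaging over a circle of radius $\theta$, and let brackets denote the spherical mean. Since $T$ is symmetric and $E=\langle A\,TB\rangle$,

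$$E-(1-2\theta/\pi)=\langle(A-H)\,TH\rangle+\langle(B-H)\,TA\rangle. \tag{28}$$

Along either curve, $|\sin\delta|=\sqrt\mu\,|\sin3t|$. Each term on the right is therefore bounded in magnitude by

$$\frac1{2\pi}\oint|\sin\delta|\,d\varphi\le\frac{2.04\sqrt\mu}{\pi}<0.072.$$

In addition, $TH=(2/\pi)\arcsin(\tan\delta\cot\theta)$, clipped to $\pm1$, so $|TH|\le|\tan\delta|\cot\theta$. Using $1-\cos\delta\le\sin^2\delta/1.99$, the first term is also bounded by

$$\frac{\cot\theta}{2\pi}\oint(1-\cos\delta)\,d\varphi\le\frac{1.02\,\mu}{3.98}\cot\theta<\frac{0.0031}\theta.$$

The hemispherical value $F_H=2-2\theta/\pi-\gamma_2(1+\cos\theta)$ decreases on $[0,0.3]$. The following bounds thus prove $F>0$ there.

| Range of $\theta$ | Lower bound on $F_H$ | Upper bound on $\lvert F-F_H\rvert$ |
|---|---|---|
| $[0,\,0.15]$ | 0.157 | 0.144 |
| $[0.15,\,0.25]$ | 0.110 | 0.093 |
| $[0.25,\,0.3]$ | 0.090 | 0.085 |

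The upper bound on $F$ follows from a chain argument of the type used in Ref. [17]. Two antipodal points can be joined by $2n$ steps of length $\theta$, where $n=\lceil\pi/(2\theta)\rceil\le2/\theta$ for $0<\theta\le0.3$. If the points are assigned alternately to $A$ and $B$, oddness forces at least one neighboring pair to disagree. Averaging over rotations gives $n(1-E)\ge1$. Thus, $1-E\ge\theta/2\ge\gamma_2(1-\cos\theta)$, which is $F\le2(1-\gamma_2)$. At $\theta=0$, this bound is simply $E\le1$.

*Proof of Eq. (26).* Let $\#$ denote symmetric decreasing rearrangement on the circle. The circular Riesz inequality states that $\int a\,(b*c)\le\int a^\#(b^\#*c^\#)$ for nonnegative measurable $a,b,c$ [23,24]. The standard fact that convolution preserves symmetric decreasing functions is also used. With $P_n=p_1*\cdots*p_n$, the claim is that every measurable set $C$ satisfies

$$\int_CP_n\le\int_{C^\#}1_I^{*n}, \tag{29}$$

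where $C^\#$ is the centered arc of the same length. For $n=1$, this follows from $0\le p_1\le1$.

By decomposition into level sets, Eq. (29) implies $\int P_n^\#k\le\int1_I^{*n}k$ for every symmetric decreasing $k\ge0$. The Riesz inequality is applied first, then this consequence for $P_n$, and then its $n=1$ version for $p_{n+1}$:

$$\int_CP_n*p_{n+1}\le\int P_n^\#\,(1_{C^\#}*p_{n+1}^\#)\le\int p_{n+1}^\#\,(1_{C^\#}*1_I^{*n})\le\int_{C^\#}1_I^{*(n+1)}.$$

This proves Eq. (29) by induction. For $N\ge2$, the convolutions are continuous, and shrinking $C$ to the origin gives Eq. (26).

*Coincidence-time window.* The variables $u,v$ of Mode II are used with detection delays $u\Delta/W$ and $v\Delta/W$, up to a common offset. A window $\Delta$ then accepts exactly when $|u-v|\le W$. Here, $W\in[\pi/2,\pi]$ is drawn with

$$\Pr(W\ge\pi-\delta)=\frac{\pi-\delta}{\delta}\tan^2\frac\delta2,\qquad0<\delta\le\frac\pi2.$$

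This is a valid distribution, because the right side runs from 0 to 1 and its logarithmic derivative, $2/\sin\delta-1/\delta-1/(\pi-\delta)$, is nonnegative. For $\theta\le\pi/2$, $G(\theta)=\pi-\theta$ and $G(\pi-\theta)=(\pi-\theta)\tan^2(\theta/2)$. Their ratio gives Eq. (1) exactly. The acceptance probability is $2(\pi-\theta)/[\pi(1+\cos\theta)]$, whose minimum is $\alpha_{GW}$ [12]. The range $\theta>\pi/2$ follows by reversing one outcome.

## Reference

1. Bell, J. S. On the Einstein Podolsky Rosen paradox. *Physics* **1**, 195-200 (1964).
2. Clauser, J. F., Horne, M. A., Shimony, A. & Holt, R. A. Proposed experiment to test local hidden-variable theories. *Phys. Rev. Lett.* **23**, 880-884 (1969).
3. Ham, B. S. Coherently excited nonlocal quantum features using polarization-frequency correlation between quantum erasers. arXiv preprint (2023).
4. Aerts, S., Kwiat, P., Larsson, J.-Å. & Żukowski, M. Two-photon Franson-type experiments and local realism. *Phys. Rev. Lett.* **83**, 2872-2875 (1999).
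5. Pearle, P. M. Hidden-variable example based upon data rejection. *Phys. Rev. D* **2**, 1418-1425 (1970).
6. Gisin, N. & Gisin, B. A local hidden variable model of quantum correlation exploiting the detection loophole. *Phys. Lett. A* **260**, 323-327 (1999).
7. Larsson, J.-Å. Modeling the singlet state with local variables. *Phys. Lett. A* **256**, 245-252 (1999).
8. Larsson, J.-Å. & Gill, R. D. Bell's inequality and the coincidence-time loophole. *Europhys. Lett.* **67**, 707-713 (2004).
9. De Raedt, K. *et al.*, A local realist model for correlations of the singlet state. *Eur. Phys. J. B* **53**, 139-142 (2006).
10. Seevinck, M. P. & Larsson, J.-Å. Comment on "A local realist model for correlations of the singlet state." arXiv:quant-ph/0703120 (2007).
11. Price, H. Retrieving the baby: Reichenbach's principle, Bell locality, and selection bias. arXiv:2602.16985 (2026).
12. Goemans, M. X. & Williamson, D. P. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. *J. ACM* **42**, 1115-1145 (1995).
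13. Cleve, R., Høyer, P., Toner, B. & Watrous, J. Consequences and limits of nonlocal strategies. arXiv:quant-ph/0404076 (2004).
14. Bannink, T., Briët, J., Buhrman, H., Labib, F. & Lee, T. Bounding quantum-classical separations for classes of nonlocal games. arXiv:1811.11068 (2018).
15. Krivine, J.-L. Constantes de Grothendieck et fonctions de type positif sur les sphères. *Adv. Math.* **31**, 16-30 (1979).
16. Avidor, A. & Zwick, U. Rounding two and three dimensional solutions of the SDP relaxation of MAX CUT. *Proc. APPROX/RANDOM 2005*, doi:10.1007/11538462_2 (2005).
17. Kent, A. & Pitalúa-García, D. Bloch sphere colourings and Bell inequalities. arXiv:1307.6839 (2013).
18. Chistikov, D., Goulko, O., Kent, A. & Paterson, M. Globe-hopping. arXiv:2001.06442 (2020).
19. Llamas, D., Chistikov, D., Kent, A., Paterson, M. & Goulko, O. The grasshopper problem on the sphere. arXiv:2603.08579 (2026).
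20. Baek, K., Ryu, J. & Lee, J. Robustness measures for quantifying nonlocality. arXiv:2311.07077 (2023).
21. Vértesi, T. More efficient Bell inequalities for Werner states. *Phys. Rev. A* **78**, 032112 (2008).
22. Capibara.jl: A user-friendly Julia package for two-qubit steering and Bell nonlocality. arXiv:2612.28059 (2026), and references therein.
23. Friedberg, R. & Luttinger, J. M. Rearrangement inequality for periodic functions. *Arch. Ration. Mech. Anal.* **61**, 35-44 (1976).
24. Baernstein II, A. Convolution and rearrangement on the circle. *Complex Variables* **12**, 33-37 (1989).
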